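\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{intro}{Theorem}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{apptheorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{example}[lemma]{Example}
\def\cO{\mathcal O}\def\cL{\mathcal L}\def\cM{\mathcal M}\def\cN{\mathcal N}
\def\cE{\mathcal E}\def\cG{\mathcal G}\def\cP{\mathcal P}\def\cQ{\mathcal Q}
\def\cI{\mathcal I}\def\cT{\mathcal T}\def\cY{\mathcal Y}\def\V{\mathfrak V}
\def\PP{\mathbb P}\def\ZZ{\mathbb Z}\def\CC{\mathbb C}\def\Aff{\mathbb A}
\def\uEnd{\mathcal E\mathit{nd}}
\DeclareMathOperator{\coh}{coh}\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Tor}{Tor}
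\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Fitt}{Fitt}\DeclareMathOperator{\ch}{ch}

\title{Singular flops and non-commutative rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Van den Bergh proved that a flop with one-dimensional fibers induces a derived equivalence, compatible with perverse sheaves, if the base has canonical hypersurface double points. We determine exactly when this conclusion holds for normal varieties with arbitrary singularities, in any dimension and characteristic. Our criterion also yields the existence of the flop. For threefolds it decides whether the Bondal--Orlov functor is an equivalence. For reduced fibers it decides whether there is any equivalence over the base. It holds for singularities of arbitrarily large multiplicity, but it fails for some canonical triple points.
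\end{abstract}
\maketitle

\section{Introduction}
We work over an algebraically closed field $k$ of any characteristic. By a \emph{flopping contraction} we mean a projective birational morphism $f:Y\to X$ of normal quasi-projective varieties which is small (its exceptional locus has codimension $\ge2$), has fibers of dimension $\le1$, and satisfies
\[
Rf_*\cO_Y=\cO_X,\qquad f^!\cO_X\cong\cO_Y.
\]
The last condition is automatic if $X$ and $Y$ are Gorenstein. Fix an $f$-ample line bundle $\cL$. The \emph{flop} of $f$, if it exists, is the small projective birational morphism $f^+:Y^+\to X$, with $Y^+$ normal, on which a positive power of $\cL^{-1}$ becomes an ample line bundle.

Bondal and Orlov \cite{BO} predicted that flops of smooth varieties preserve the derived category. In dimension three this was proved by Bridgeland \cite{Br}, and extended to Gorenstein terminal singularities by Chen \cite{Chen}. Van den Bergh \cite[Theorem C]{VdB} obtained an equivalence in every dimension, matching Bridgeland's categories of perverse sheaves ${}^{-1}\Per(Y/X)$ and ${}^0\Per(Y^+/X)$. He assumes that $\operatorname{char}k=0$, that $Y$ is Gorenstein, and that $X$ has canonical hypersurface singularities of multiplicity $\le2$. Under the same hypotheses Bodzenta and Bondal \cite{BB} showed that the Bondal--Orlov functor
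\[
F=Rq_*Lp^*,\qquad Y\xleftarrow{\ p\ }Y\times_XY^+\xrightarrow{\ q\ }Y^+,
\]
is an equivalence. Some hypothesis is needed, since a flop need not preserve smoothness \cite{Mat}. In this paper we find the exact one.

On an affine open set $\Spec R\subset X$ put $I=\Gamma(\cL)$ and choose an exact sequence
\begin{equation}\label{syz}
0\to N\to R^{l+1}\to I\to0,\qquad l\ge1.
\end{equation}
The image $J$ of $\wedge^lN$ in $\wedge^lR^{l+1}=(R^{l+1})^*$ is a fractional ideal contained in $I^{-1}=I^*$. Let $Y^\sharp\to X$ be its normalized blow-up. This does not depend on any choices. For the Atiyah flop $N=J=I^{-1}$, so $Y^\sharp$ is the second small resolution. Our main result is the following (see \S\ref{criterion} and \S\ref{functor}).

\begin{intro}\label{A}
For any flopping contraction the following are equivalent.
\begin{enumerate}
\item The flop exists and has fibers of dimension $\le1$, and there is an $X$-linear equivalence $D^b(\coh(Y))\cong D^b(\coh(Y^+))$ which takes ${}^{-1}\Per(Y/X)$ to ${}^0\Per(Y^+/X)$.
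\item The fibers of $Y^\sharp\to X$ have dimension $\le1$.
\item The flop exists and has fibers of dimension $\le1$, and the reflexive sheaf on $Y^+$ defined by $N$ is locally free.
\item At every closed point of $X$ the module $J^{2l}$ is generated by $2l^2+1$ elements.
\end{enumerate}
In that case $Y^+=Y^\sharp$, $J=I^{-1}$, and $F$ is an equivalence.
\end{intro}

We call $f$ \emph{good} if these conditions hold. Conditions (2) and (4) involve only $f$, so they produce the flop as well as the equivalence.

Condition (1) restricts the shape of the equivalence. The next two theorems show that goodness is also forced by equivalences which are not assumed to respect perverse sheaves. Put $\cI=f_*\cL$.

\begin{intro}\label{B}
Assume that $\dim X=3$ and that the flop exists. Replace $\cL$ by a power which becomes invertible on $Y^+$. Then the following are equivalent: $F$ is an equivalence; $f$ is good; the Fitting ideal $\Fitt_1(\cI)$ equals the trace ideal $\cI\cI^{-1}$.
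\end{intro}

Over the completion of $X$ at a closed point, let $(\cL_i)_i$ be the basis of $\Pic(Y)$ dual to the components of the closed fiber, and put $I_i=\Gamma(\cL_i)$.

\begin{intro}\label{C}
If the closed fibers of $f$ are reduced, the following are equivalent.
\begin{enumerate}
\item The flop exists and there is an $X$-linear equivalence between $D^b(\coh(Y))$ and $D^b(\coh(Y^+))$.
\item The flop exists and has fibers of dimension $\le1$, and over each completion of $X$ at a closed point, $Y$ and $Y^+$ have the same Cartier divisors.
\item Each $I_i^{-1}$ is generated by two elements, and each product $I_i^{-1}I_j^{-1}$ by three.
\item $f$ is good.
\end{enumerate}
\end{intro}

In \S\ref{applications} we apply these criteria.

\begin{intro}\label{D}
\begin{enumerate}
\item If $X$ has hypersurface singularities of multiplicity $\le2$, then $f$ is good. Any flopping contraction obtained from a good one by base change is good.
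\item If $Y^+$ exists and is a threefold with isolated hypersurface singularities, of any multiplicity, then $f$ is good.
\item There are good contractions for which $X$ has arbitrarily large multiplicity and embedding codimension, and for which $f$ and $f^+$ have non-isomorphic fibers.
\item Let $\operatorname{char}k=0$. In every dimension $\ge3$ there is a flopping contraction, with $Y$ Gorenstein and $X$ having canonical hypersurface singularities of multiplicity $\le3$, whose flop exists and admits no $X$-linear equivalence. In dimension seven there is one which admits no derived equivalence at all.
\end{enumerate}
\end{intro}

Part (1) contains Van den Bergh's theorem. Part (4) shows that his bound on the multiplicity cannot be raised.

The equivalence in Theorem \ref{A} is built as in \cite{VdB}: both sides are derived equivalent to one sheaf of non-commutative rings. We replace the involution of a double point by the blow-up $Y^\sharp$ and a vanishing argument. For simple threefold flops, the description of the two sides as blow-ups of a Cohen--Macaulay module and its syzygy was proposed by Curto and Morrison \cite{CM} and proved by Gustavsen and Ile \cite{GI}. Wemyss \cite{W} gives the related description of flops as mutations. The proof of Theorem \ref{D}(2) uses a method of Dao \cite{Dao}.

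One question is left open. If $f$ has a non-reduced fiber and is not good, we do not exclude an $X$-linear equivalence which fails to respect perverse sheaves, except for the functor $F$ in dimension three.

In Appendix \ref{flips} we show that the most natural analogue for terminal threefold flips is false.

\section{Notations and conventions}
Let $\Sigma\subset X$ be the image of the exceptional locus of $f$. It has codimension $\ge3$. Put $U=X\setminus\Sigma$. The flop is $\Proj\bigoplus_{m\ge0}f_*\cL^{-m}$, so it is an isomorphism over $U$. Restriction to $U$ identifies the reflexive sheaves on $Y$, $X$ and $Y^+$, together with their sections. If $\cE$ is reflexive on $Y$, we write $\cE'$ for the corresponding sheaf on $Y^+$.

In the \emph{affine case} $X=\Spec R$. In the \emph{formal case} $R$ is the completion at a closed point and everything is pulled back to $\Spec R$. This preserves normality, smallness and the conditions on $Rf_*$ and $f^!$. Local freeness, global generation, vanishing of cohomology and fiber dimensions may be checked in the formal case.

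A functor is \emph{$X$-linear} if it comes from a continuous $D_{qc}(X)$-linear functor $D_{qc}(Y)\to D_{qc}(Y^+)$ of dg categories. It is an $X$-linear equivalence if the latter is an equivalence, which may be checked on an affine covering of $X$. The functors of \cite{VdB} and the functor $F$ are $X$-linear. An $X$-linear equivalence preserves perfect complexes and bounded coherent complexes, and it passes to open subsets and completions of $X$. Over $U$ it is the tensor product with a shifted line bundle.

Results of \cite{VdB} are numbered as in the first arXiv version.

\section{The blow-up of the syzygy}
\subsection{Generalities}
We recall what we need from \cite[\S3]{VdB}. It applies in any characteristic to a projective morphism $f:Y\to X$ with fibers of dimension $\le1$ and $Rf_*\cO_Y=\cO_X$.

\begin{itemize}
\item[(V1)] In the affine case let $\V(Y)$ consist of the globally generated vector bundles $\cE$ with $H^1(\cE^*)=0$. These are the projective objects of ${}^{-1}\Per(Y/X)$. Such an $\cE$ is a generator if and only if $\det\cE$ is ample and $\cO_Y$ is a summand of some $\cE^{\oplus a}$. Dualizing gives the projective objects and generators of ${}^0\Per(Y/X)$. A projective generator is a tilting bundle, and identifies the heart with the finitely generated modules over its endomorphism ring (3.2.6--3.2.8).
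\item[(V2)] If $X$ is quasi-projective, there is a bundle $\cP$ which is a projective generator locally over $X$. Any such bundle gives an equivalence of $D^b(\coh(Y))$ with $D^b(\coh(f_*\uEnd\cP))$ taking perverse sheaves to modules (3.3.1, 3.3.2).
\item[(V3)] In the formal case the reduced components $C_1,\dots,C_r$ of the closed fiber $C$ are smooth rational curves. Taking degrees gives $\Pic(Y)\cong\ZZ^r$, and nef line bundles are globally generated. The indecomposable objects of $\V(Y)$ are $\cO_Y$ and bundles $\cM_1,\dots,\cM_r$. Here $\det\cM_i=\cL_i$, and the rank of $\cM_i$ is the multiplicity of $C_i$ in $C$. An object of $\V(Y)$ is determined by its rank and determinant. The simple objects of ${}^{-1}\Per(Y/X)$ are $\cO_C$ and the $\cO_{C_i}(-1)[1]$ (\S3.4, 3.5.3, 3.5.4, 3.5.7).
\item[(V4)] In the formal case a globally generated bundle $\cE$ of rank $s$ sits in exact sequences (3.5.1)
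\[
0\to\cO_Y^{s-1}\to\cE\to\det\cE\to0,\qquad 0\to\cE^*\to\cO_Y^{s+1}\to\det\cE\to0.
\]
Hence for $\cE\in\V(Y)$ the map $\wedge^s\Gamma(\cE)\to\Gamma(\det\cE)$ is surjective, and $\Gamma(\det\cE)$ is generated by $s+1$ elements.
\end{itemize}

Now let $f$ be a flopping contraction with $X$ affine. The sequence \eqref{syz} consists of the sections of an exact sequence of bundles
\begin{equation}\label{syzY}
0\to\cN\to\cO_Y^{l+1}\to\cL\to0
\end{equation}
with $H^1(\cN)=0$. So $\cN^*\in\V(Y)$ has determinant $\cL$, and $\cO_Y\oplus\cN^*$ is a projective generator of ${}^{-1}\Per(Y/X)$.

A set of generators of $N$ maps $U$ to a Grassmannian of rank $l$ quotients. By the Pl\"ucker embedding, the closure of the graph is the blow-up of $J$. Thus $Y^\sharp$ is the universal normal birational model on which the pullback of $N$ modulo torsion is locally free (compare \cite{OZ}). Any projective generator is a summand of a sum of copies of any other. So $Y^\sharp$ depends neither on \eqref{syz} nor on $\cL$, and the construction globalizes. It is an isomorphism over $U$.

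\subsection{Vanishing and positivity}
In this subsection $X$ is affine.

\begin{lemma}\label{van}
Let $\cE$ be a vector bundle on $Y$ with $H^1(\cE)=H^1(\cE^*)=0$. Then $E=\Gamma(\cE)$ is an $m$-th syzygy for every $m$, and $H^1(U,\cE)=0$. If the flop exists then $H^1(Y^+,\cE')=0$.
\end{lemma}
\begin{proof}
Since $f^!\cO_X\cong\cO_Y$, duality gives for any vector bundle $\cG$
\begin{equation}\label{dual}
\RHom_R(R\Gamma(\cG^*),R)\cong R\Gamma(\cG).
\end{equation}
The module $Z=H^1(\cL^{-2})$ has support $\Sigma$, because it surjects onto $H^1(C_i,\cL^{-2})\ne0$ for each contracted curve $C_i$. Taking $\cG=\cL^2$ in \eqref{dual} gives an exact sequence
\[
0\to\Ext^1_R(Z,R)\to\Gamma(\cL^2)\to\Gamma(\cL^{-2})^*\to\Ext^2_R(Z,R)\to0.
\]
The middle arrow is a map of reflexive modules which is bijective over $U$, so it is bijective. Hence $\Ext^j_R(Z,R)=0$ for $j\le2$. This means that $H^j_\Sigma(R)=0$ for $j\le2$.

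By \eqref{dual} with $\cG=\cE$, the dual of a free resolution of $\Gamma(\cE^*)$ is an exact sequence $0\to E\to P^0\to P^1\to\cdots$ with $P^j$ free. Therefore
\[
H^1(U,\cE)=H^2_\Sigma(E)=H^0_\Sigma(\operatorname{im}(P^1\to P^2))=0.
\]
Finally $H^1(Y^+,\cE')$ injects into $H^1(U,\cE)$, since $\cE'$ is reflexive and $Y^+\setminus U$ has codimension $\ge2$.
\end{proof}

In particular $R^1f^+_*\cO_{Y^+}=0$. So (V1)--(V4) apply to $f^+$ whenever its fibers have dimension $\le1$.

\begin{lemma}\label{pos}
If condition \textup{(3)} of Theorem \ref{A} holds, then $\cN'\in\V(Y^+)$.
\end{lemma}
\begin{proof}
The bundle $\uEnd(\cO_Y\oplus\cN)$ is self-dual and has no $H^1$. By Lemma \ref{van},
\[
H^1(\cN')=H^1(\cN'^*)=H^1(\uEnd\cN')=0.
\]
It remains to prove global generation, and we may assume that we are in the formal case. Let $C_i^+\cong\PP^1$ be a component of the closed fiber. As $H^1$ is right exact, $H^1(\uEnd\cN'|_{C_i^+})=0$. So the degrees of the line bundle summands of $\cN'|_{C_i^+}$ differ by at most one. Their sum is positive because $\det\cN'=(\cL^{-1})'$ is ample. Hence they are all $\ge0$, and $\Hom(\cN',\cO_{C_i^+}(-1))=0$.

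Let $\cQ$ be the quotient of $\cN'$ by the subsheaf generated by its sections. That subsheaf has the same $H^0$ as $\cN'$ and has no $H^1$. Thus $R\Gamma(\cQ)=0$, and $\cQ[1]$ lies in ${}^{-1}\Per(Y^+/X)$. If $\cQ\ne0$ then $\cQ[1]$ has a simple quotient. For degree reasons this quotient is not a sheaf. By (V3) we obtain a non-zero map $\cQ\to\cO_{C_i^+}(-1)$, which is a contradiction.
\end{proof}

\subsection{The criterion}\label{criterion}
We now prove Theorem \ref{A}, except for the assertion about $F$.

$(2)\Rightarrow(3)$. Since $\Sigma$ has codimension $\ge3$, the morphism $Y^\sharp\to X$ is small. The pullback of $N$ modulo torsion is a vector bundle on $Y^\sharp$. Its determinant is relatively ample and equals $\cL^{-1}$ on $U$. So $Y^\sharp$ is the flop and (3) holds.

$(3)\Rightarrow(4)$. By Lemma \ref{pos} we may apply (V4) to $\cN'^{\oplus m}$. It shows that $J^m=\Gamma(\cL^{-m})$, and that this module is locally generated by $lm+1$ elements. Taking $m=2l$ gives (4), and taking $m=1$ gives $J=I^{-1}$.

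$(4)\Rightarrow(2)$. We use the theorem of Eakin and Sathaye \cite{ES}: in a local ring with infinite residue field, an ideal whose $m$-th power needs fewer than $\binom{m+2}{2}$ generators has a reduction with two generators. We have $2l^2+1<\binom{2l+2}{2}$. So locally the blow-up of $J$ is finite over $\PP^1_X$.

$(3)\Rightarrow(1)$. Take $\cP$ as in (V2) for ${}^{-1}\Per(Y/X)$. Locally over $X$, each of $\cP$ and $\cO_Y\oplus\cN^*$ is a summand of a sum of copies of the other. The same then holds for $\cP'$ and $\cO_{Y^+}\oplus\cN'^*$. By Lemma \ref{pos} and (V1), $\cP'$ is locally a projective generator of ${}^0\Per(Y^+/X)$. The algebras $f_*\uEnd\cP$ and $f^+_*\uEnd\cP'$ coincide, since both are reflexive and they agree on $U$. Now apply (V2) to both sides.

$(1)\Rightarrow(3)$. Let $\Phi$ be the equivalence and pass to the formal case. Then $\Phi$ matches the objects of the two hearts which are supported on the closed fibers. A perfect complex is a projective object of the heart if and only if its $\Ext^j$ into all such objects vanishes for $j\ne0$. To see this, represent it by a minimal complex of projective modules, using (V1). Hence $\Phi(\cO_Y)$ and $\Phi(\cN^*)$ are projective, so they are vector bundles. The bundle $\Phi(\cN^*)^*\otimes\Phi(\cO_Y)$ restricts to $\cN$ on $U$. It is therefore $\cN'$. \qed

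\begin{corollary}\label{fitt}
Assume that the flop exists, that it has fibers of dimension $\le1$, and that $\cL'$ is invertible. Then $f$ is good if and only if $\Fitt_1(\cI)=\cI\cI^{-1}$.
\end{corollary}
\begin{proof}
The ideal $\Fitt_1(I)$ is generated by the coordinates of the elements of $J\subset\wedge^lR^{l+1}$. So it equals $IJ$. If $f$ is good then $J=I^{-1}$.

Conversely assume $IJ=II^{-1}$. Then $JV=I^{-1}V$ for every valuation ring $V\supset R$ of the function field. By (V3), $I^{-1}$ generates $(\cL^{-1})'$. Every local ring of $Y^+$ is dominated by some $V$, so $J$ generates $(\cL^{-1})'$ as well. Thus $Y^+$ maps onto $Y^\sharp$, and condition (2) of Theorem \ref{A} holds.
\end{proof}

\section{Other equivalences}
\subsection{The Bondal--Orlov functor}\label{functor}
In this subsection $X$ is affine.

\begin{lemma}\label{bc}
Let $B$ be an $R$-algebra which is a domain, such that $\Spec B$ does not map into $\Sigma$. For every globally generated bundle $\cE$ on $Y$ we have $R\Gamma(Y,\cE\otimes_RB)=\Gamma(\cE)\otimes_RB$.
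\end{lemma}
\begin{proof}
Let $\cT_j=\mathcal H^{-j}(\cO_Y\otimes_R^LB)$. We have $R\Gamma(\cE\otimes^L_RB)=\Gamma(\cE)\otimes^L_RB$, and $Y$ has cohomological dimension $\le1$. Hence $H^1(\cE\otimes\cT_0)=0$, and there is an exact sequence
\[
0\to H^1(\cE\otimes\cT_1)\to\Gamma(\cE)\otimes_RB\to H^0(\cE\otimes\cT_0)\to0.
\]
For $\cE=\cO_Y$ the first term is an ideal of $B$ supported over $\Sigma$, so it is zero. In general it is a quotient of a sum of copies of $H^1(\cT_1)$.
\end{proof}

Assume that the flop exists. Applying the lemma to the affine open subsets of $Y^+$ gives $F(\cO_Y)=\cO_{Y^+}$ and $F(\cL)=f^{+*}I$, where the pullback is underived. By \eqref{syzY},
\begin{equation}\label{G}
F(\cN)=\ker(\cO_{Y^+}^{l+1}\to f^{+*}I)=f^{+*}N/\text{torsion}.
\end{equation}
If $f$ is good, this is $\cN'$ by Lemma \ref{pos}. So $F$ takes the tilting bundle $\cO_Y\oplus\cN$ to the tilting bundle $\cO_{Y^+}\oplus\cN'$. It is bijective on their endomorphism rings, since it is the identity over $U$. Hence $F$ is an equivalence. This completes the proof of Theorem \ref{A}.

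\subsection{Threefolds}
\begin{proof}[Proof of Theorem \ref{B}]
The fibers of $f^+$ have dimension $\le1$ because $f^+$ is small. By Theorem \ref{A} and Corollary \ref{fitt}, it remains to show that $f$ is good if $F$ is an equivalence.

Pass to the formal case and put $\cG=F(\cN)$. By \eqref{G} this is a globally generated torsion free sheaf with $\cG^{**}=\cN'$ and $\Gamma(\cG)=N=\Gamma(\cN')$. As $F$ is an equivalence, $\cG$ is perfect and
\[
\Ext^j(\cG,\cG)=\Ext^j(\cG,\cO_{Y^+})=0\qquad(j>0).
\]
Since $H^1(\cG)=0$, we have $H^0(\cN'/\cG)=0$. So $\cN'/\cG$ has no non-zero subsheaf of finite length, and $\cG$ has depth $\ge2$ at closed points. By the Auslander--Buchsbaum formula, $\cG$ has local projective dimension $\le1$.

It follows that $\Ext^3(\cG,-)$ vanishes on sheaves. In particular $\Ext^2(\cG,\cO_{C^+})$ is a quotient of $\Ext^2(\cG,\cO_{Y^+})=0$. By (V3), $\Ext^2(\cG,-)$ therefore vanishes on all simple objects of ${}^{-1}\Per(Y^+/X)$. Being globally generated, $\cG$ lies in this category \cite[3.1.2]{VdB}. So its minimal projective resolution has the form
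\[
0\to\cQ_1\to\cQ_0\to\cG\to0.
\]
Because $\Ext^1(\cG,\cG)=0$, every map $\cQ_1\to\cG$ extends to $\cQ_0$, and hence lands in the radical of $\cG$. Thus $\cQ_0$ and $\cQ_1$ have no common summand.

The line bundle $\det\cQ_0\otimes(\det\cQ_1)^{-1}=(\cL^{-1})'$ is ample. By (V3), every non-trivial indecomposable object of $\V(Y^+)$ must occur in $\cQ_0$. So $\cQ_1$ is free. The resolution then splits, since $\Ext^1(\cG,\cO_{Y^+})=0$. Therefore $\cG=\cN'$ is locally free.
\end{proof}

\subsection{Reduced fibers}
The following lemma holds for any flopping contraction.

\begin{lemma}\label{K}
Assume that the flop exists and that there is an $X$-linear equivalence $\Phi$. Then the fibers of $f^+$ have dimension $\le1$, and in the formal case $\Pic(Y)=\Pic(Y^+)$ as subgroups of $\Cl(R)$.
\end{lemma}
\begin{proof}
We work in the formal case. Write $\widetilde K$ for the group of rank zero classes of perfect complexes. By (V1) and (V3), $K_0(Y)$ is free on $\cO_Y,\cM_1,\dots,\cM_r$. So $\det:\widetilde K(Y)\to\Cl(R)$ is injective, with image $\Pic(Y)$.

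Over $U$ the functor $\Phi$ is the tensor product with a shifted line bundle. Hence the isomorphism $\widetilde K(Y)\cong\widetilde K(Y^+)$ commutes with $\det$ up to sign. It follows that $\Pic(Y^+)=\Pic(Y)$ and that $\det$ is injective on $\widetilde K(Y^+)$.

Let $H$ be an ample line bundle on $Y^+$. The class $(1-[H^{-1}])^2$ has rank zero and trivial determinant, so it vanishes. If the closed fiber contained a surface $S$, the restriction of this class to $S$ would have Euler characteristic $H^2\cdot S>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
In the formal case $\cM_i=\cL_i$, by (V3). So $\cN$ is the sum of a free bundle and $\bigoplus_i(\cL_i^{-1})^{\oplus d_i}$, where $d_i=\cL\cdot C_i>0$.

Lemma \ref{K} gives $(1)\Rightarrow(2)$. If (2) holds then $\cN'$ is locally free. So Theorem \ref{A} gives $(2)\Rightarrow(4)\Rightarrow(1)$. If (4) holds, then $(\cL_i^{-1})'\in\V(Y^+)$ by Lemma \ref{pos}. Applying (V4) to one of these bundles, and to the sum of two of them, gives (3).

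Assume (3). As $J\cong\prod_i(I_i^{-1})^{d_i}$, the scheme $Y^\sharp$ is the normalization of the closure of $U$ in $X\times(\PP^1)^r$. Here the $i$-th coordinate is given by two generators of $I_i^{-1}$. For $i\neq j$ the four products of generators satisfy a linear relation with a unit coefficient. So on the closed fiber the $i$-th and $j$-th coordinates satisfy a non-zero bilinear equation. Thus no two coordinates are algebraically independent on a component of this fiber, and it has dimension $\le1$. This proves (4).
\end{proof}

\section{Applications and examples}\label{applications}
The four subsections below prove the four parts of Theorem \ref{D}.

\subsection{Double points and base change}
\begin{proposition}
If $X$ has hypersurface singularities of multiplicity $\le2$, then $f$ is good.
\end{proposition}
\begin{proof}
Pass to the formal case. If $R$ is regular then $I$ is free and there is nothing to prove. Otherwise $R=P[u]/(u^2-au-b)$ with $P$ regular. Let $\sigma$ be the $P$-automorphism $u\mapsto a-u$. By Lemma \ref{van}, $M=\Gamma(\cN^*)$ is maximal Cohen--Macaulay, so it is free of rank $2l$ over $P$. The map $m\mapsto u\otimes m-1\otimes um$ identifies the twist $M^\sigma$ with the kernel of $R^{2l}\cong R\otimes_PM\to M$.

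The dual of $\ker(\cO_Y^{2l}\to\cN^*)$ lies in $\V(Y)$, and has rank $l$ and determinant $\cL$. By (V3) this kernel is $\cN$. Hence $N\cong M^\sigma$. The normalized blow-up of $M$ is $Y$, because $\cN^*$ is globally generated with ample determinant. So $Y^\sharp\to X$ is $\sigma\circ f$, and its fibers have dimension $\le1$.
\end{proof}

\begin{proposition}
Let $f$ be good. Let $X_1\to X$ be any morphism such that $Y\times_XX_1\to X_1$ is a flopping contraction. Then this contraction is good.
\end{proposition}
\begin{proof}
Use the pullback of $\cL$ as ample bundle. By Lemma \ref{bc}, a presentation matrix of $I$ pulls back to a presentation matrix of the corresponding module on $X_1$. The blow-up defined by its $l\times l$ minors is a closed subscheme of the pullback of the blow-up of $J$. So its fibers have dimension $\le1$.
\end{proof}

\subsection{Hypersurface singularities on the flop}
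The next lemma and its proof follow Dao \cite{Dao}. The function $h$ is a form of Hochster's theta invariant.

\begin{lemma}\label{dao}
Let $S=Q/(\varphi)$, with $Q=k[[z_1,\dots,z_4]]$, have at most an isolated singularity. Let $T$ be a reflexive $S$-module such that $\Ext^1_S(T,T)=0$ and $\det T$ is torsion in $\Cl(S)$. Then $T$ is free.
\end{lemma}
\begin{proof}
The module $T$ is locally free on the punctured spectrum and has projective dimension $\le2$ over $Q$. By the change of rings sequence, the Eisenbud operator $\Ext^j_S(T,-)\to\Ext^{j+2}_S(T,-)$ is surjective for $j\ge1$ and bijective for $j\ge2$. Hence
\[
h(E)=\dim_k\Ext^2_S(T,E)-\dim_k\Ext^3_S(T,E)
\]
is additive on finitely generated modules. Up to sign it is the Euler characteristic of the two-periodic complex $E^a\rightleftarrows E^a$ given by a matrix factorization $(\alpha,\beta)$ of $\varphi$ \cite{Eis}. So it vanishes on $S$ and on modules of finite length.

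Let $c$ be the rank of $\alpha$ over $S$. On the punctured spectrum the complex $S^a\rightleftarrows S^a$ is locally split exact. There the $c$-minors of $\alpha$ and the signed complementary $(a-c)$-minors of $\beta$ form two nowhere vanishing, proportional vectors. They differ by a unit of $S$, so they generate the same ideal $\mathfrak a$. Let $E$ be the normalization of a one-dimensional quotient domain of $S$. Then both cohomology groups of $E^a\rightleftarrows E^a$ have the length of $E/\mathfrak aE$. Thus $h$ vanishes on all modules of dimension $\le1$.

Modulo such modules, rank and determinant identify the Grothendieck group with $\ZZ\oplus\Cl(S)$. Hence $h(T)=0$. Now $\Ext^3_S(T,T)$ is a quotient of $\Ext^1_S(T,T)=0$, so $\Ext^2_S(T,T)=0$. The Eisenbud operator is composition with an element of this group. Therefore $\Ext^4_S(T,k)=0$, and $T$ has projective dimension $\le1$ by the Auslander--Buchsbaum formula. By Nakayama's lemma, $\Ext^1_S(T,T)=0$ now forces $T$ to be free.
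\end{proof}

\begin{proof}[Proof of Theorem \ref{D}\textup{(2)}]
Take $X$ affine, let $y$ be a closed point of $Z=Y^+\setminus U$, and put $\cE=\uEnd\cN'$. We have $H^2(Y^+,\cE)=0$, and $H^1(U,\cE)=0$ by Lemma \ref{van}. So $H^2_Z(\cE)=0$. This group contains $H^2_y(\cE)$, because $\mathcal H^0_Z(\cE)=\mathcal H^1_Z(\cE)=0$.

Let $T$ be the completed stalk of $\cN'$ at $y$. Since $H^2_y(\cE)=0$, every self-extension of $T$ splits on the punctured spectrum. By reflexivity it splits. Also $\det T$ is torsion, because a power of $\cL$ becomes invertible on $Y^+$. By Lemma \ref{dao}, $\cN'$ is locally free.
\end{proof}

\subsection{Good flops which change the fiber}
Over a double point the fibers of $f$ and $f^+$ are isomorphic. This is not a consequence of goodness.

\begin{example}
Let $Q=\{x\otimes y\mid x,y\in k^2\}$ be the quadric cone, and let $r\ge4$. Choose pairwise independent linear forms $\xi_1,\dots,\xi_r$ in $x$, and likewise $\eta_1,\dots,\eta_r$ in $y$. Put
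\[
X=\{\xi_j(x)\eta_j(y)=a_jb_j,\ 1\le j\le r\}\subset Q\times\Aff^{2r}.
\]
The projection $X\to Q$ is pulled back from the map $(a_j,b_j)_j\mapsto(a_jb_j)_j$. That map is flat with reduced complete intersection fibers, and its generic fiber is a torus. So $X$ is a normal Gorenstein variety.

Let $Y_0\to X$ be the pullback of the small resolution of $Q$ which records $[x]\in\PP^1$. Let $Y$ be the blow-up of $Y_0$ in the disjoint Weil divisors $\{\xi_j=a_j=0\}$. Near $\xi_j=0$, the map $Y\to Y_0$ is a flat pullback of the same kind of a small resolution of $\{\xi_j\eta_j=a_jb_j\}\times\Aff^1$. Hence $Y$ is normal and Gorenstein, and $Y\to X$ is a flopping contraction. Everything is equivariant for a $\mathbb G_m$-action which contracts $X$ to the origin, so it is enough to work there.

The fiber over the origin is reduced. It is a line $C_0$ with a further line $C_j$ attached at the zero of each $\xi_j$. The dual basis of line bundles consists of the pullback $\cL_0$ of $\cO_{\PP^1}(1)$ and the bundles $\cL_j=\cO(\{\xi_j=b_j=0\})$.

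Define $Y^+$ and $\cL_j^+$ by interchanging $(x,\xi)$ with $(y,\eta)$. Then $\cL_0^+=(\cL_0^{-1})'$, as on $Q$. The divisor of $b_j$ shows that $\cL_j^+=(\cL_j^{-1})'$ for $j\geq1$. So $Y^+$ is the flop, and $\cN'$ is a sum of line bundles. Thus $f$ is good.

Choose the forms so that the two sets of $r$ points in $\PP^1$ are not projectively equivalent. Then the two fibers are not isomorphic. Moreover the $\xi_j\otimes\eta_j$ then span a four-dimensional space. So $X$ is a complete intersection of a quartic and $r-4$ quadrics in $\Aff^{2r}$, of multiplicity $2^{r-2}$.
\end{example}

\subsection{Triple points}
In this subsection $\operatorname{char}k=0$.

\begin{example}\label{seven}
Let $x,y\in k^2$, let $B$ be a $2\times2$ matrix, and put
\[
X=\{x^TBy=0\}\subset\Aff^8.
\]
Its singular locus is $\{x=By=0\}\cup\{y=B^Tx=0\}$. This has dimension four, so $X$ is normal. With $\epsilon=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, define $Y\subset\Aff^8\times\PP^1\times\PP^1$ by
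\[
s_0By=s_1\epsilon x,\qquad t_0B^Tx=t_1\epsilon y,\qquad s_1t_1+s_0t_0\det B=0.
\]
The chart $s_1=1$ is $\Aff^7$ with coordinates $s_0,y,B$, and the chart $t_1=1$ is similar. In the chart $s_0=t_0=1$ the five equations are the Pl\"ucker relations of $\operatorname{Gr}(2,5)$. So $Y$ is a normal Gorenstein sevenfold with exactly one singular point.

The projection maps $Y$ onto $X$, and is an isomorphism over the smooth locus. The last equation alone defines a flat family of curves of arithmetic genus zero which contains $Y$. Hence the fibers have dimension $\le1$ and $R^1f_*\cO_Y=0$. So $f:Y\to X$ is a flopping contraction. Its fiber over the origin is the reduced curve $s_1t_1=0$.

The divisors $s_0=0$ and $t_0=0$ map onto $\{x=0\}$ and $\{y=0\}$. So for $\cL=\cO(1,1)$ the class of $\cL^{-1}$ is that of the ideal $(x_1,x_2)(y_1,y_2)$. The blow-up of this ideal is
\[
\{([\xi],[\eta],x,y,B)\mid x\in k\xi,\ y\in k\eta,\ \xi^TB\eta=0\}.
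\]
This is a vector bundle over $\PP^1\times\PP^1$, and its exceptional locus has dimension five. So it is the flop $Y^+$, and $X$ is terminal. Since $Y^+$ is smooth, every object of $D^b(\coh(Y^+))$ has bounded self-extensions. This fails for the singular point of $Y$. So the two categories are not equivalent.
\end{example}

\begin{example}
A smooth cubic surface contains two skew lines. So it has an equation $x^TB(x,y)y=0$ with $B$ linear. Its affine cone $X_3$ is a canonical triple point. It is a linear section of codimension four of the variety $X$ in Example \ref{seven}, and it meets the singular locus of $X$ only in the origin. Therefore $Y_3=Y\times_XX_3$ is a Gorenstein threefold which is smooth away from two curves. So $Y_3\to X_3$ is a flopping contraction with reduced fibers. Its flop exists, since flops of canonical threefolds exist \cite{Ka88}.

Here $I_1^{-1}I_2^{-1}\cong(x_1,x_2)(y_1,y_2)$. This ideal needs four generators, because the equation of $X_3$ is cubic. By Theorem \ref{C} there is no $X_3$-linear equivalence. The same argument applies to the product with an affine space.
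\end{example}

It is not enough, either, to assume that both sides are Gorenstein and terminal with one-dimensional fibers.

\begin{example}
Let $X$ be the toric fourfold given by the cone over the unit cube. Let $Y$ and $Y^+$ correspond to its two triangulations into five tetrahedra, obtained by cutting off the odd and the even vertices respectively. Both are Gorenstein and terminal. There are no interior edges, so the fibers have dimension $\le1$. The sum of the odd toric divisors is ample on $Y$, the sum of the even ones is ample on $Y^+$, and the total sum is principal. So $Y^+$ is the flop. An odd divisor is Cartier on $Y$, but not at the $\frac12(1,1,1,1)$ point of $Y^+$. By Lemma \ref{K} there is no $X$-linear equivalence.
\end{example}

\appendix
\section{An analogue for flips?}\label{flips}
Let $k=\CC$. A terminal threefold $Y$ has a canonical covering stack $\cY$, whose charts are the index one covers. Kawamata \cite{Ka02} showed that these stacks give derived equivalences for terminal threefold flops, and an embedding for Francia's flip. One might expect an embedding for every terminal threefold flip. Counterexamples for general $K$-inequalities of smooth varieties are given in \cite{ZZ}. We show that the expectation already fails for a single Mori flip.

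\begin{apptheorem}
There is a flip $Y\dashrightarrow Y^+$ of projective terminal threefolds for which no exact $\CC$-linear functor $D^b(\coh(\cY^+))\to D^b(\coh(\cY))$ is fully faithful.
\end{apptheorem}
\begin{proof}
Let $\mathbb G_m$ act with weights $(1,4,-1,-2,-3)$ on the coordinates $(u,v,x,y,z)$ of the hypersurface
\[
uz+x^2+vy^3=0.
\]
(Such constructions are studied in \cite{Brown}. The invariants of this one are those of \cite[A.2.2.1]{KM}.) The hypersurface is singular only along the $v$-axis. The loci $u=v=0$ and $x=y=z=0$ have codimension two, and the action is free away from them.

Removing the first or the second locus gives quotient stacks $\cY$ and $\cY^+$ with $\omega=\cO(-1)$. They are the canonical covering stacks of the two sides of a flip of an irreducible curve. The only singular point $P$ of $Y$ is $\{uz+x^2+y^3=0\}/\mu_4$, which is terminal of type $cAx/4$. The stack $\cY^+$ is smooth, with two orbifold points $\frac12(1,1,1)$ and $\frac13(1,2,1)$. Compactify the base without adding singular points, and let $\rho$ be the common Picard number of $Y$ and $Y^+$.

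Suppose that $\Phi$ is fully faithful. Then its values have bounded self-extensions. The square of the Eisenbud operator at $P$ is $\mu_4$-invariant, so it acts nilpotently on these objects. Hence they are perfect.

Let $V$ and $V^+$ be the complexified Grothendieck groups of perfect complexes, modulo the radical of the Euler form. We claim that
\[
\dim V\le2\rho+5\le\dim V^+.
\]
Given a bundle $\cE$ on $\cY$, choose a sum $\cE_0$ of copies of $\cO,\omega,\omega^2,\omega^3$ with the same $\mu_4$-representation at $P$. For a sufficiently ample divisor $H$ avoiding $P$, there is a map $\cE_0(-H)\to\cE$ which is invertible at $P$. So $V$ is spanned by four line bundles and by complexes $\beta$ which are acyclic near $P$. Apply Riemann--Roch on a resolution of $P$. It shows that the pairings of $\beta$ with all these classes depend linearly on the numerical class of $c_1(\beta)$, the degrees of $\ch_2(\beta)$ on $\Pic(Y)$, and $\ch_3(\beta)$. These are $2\rho+1$ numbers, which gives the first inequality.

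On $Y^+$ take general very ample divisors $H,H_1,\dots,H_\rho$, with the $H_i$ a numerical basis, and a general point $p$. By the Hodge index theorem, the Euler form is non-degenerate on the $2\rho+2$ classes $\cO$, $\cO_{H_i}$, $\cO_{H_i\cap H}$, $\cO_p$. For an orbifold point $Q$ of index $m$ and a root $\zeta\ne1$ of $\zeta^m=1$, put
\[
e_\zeta=\sum_{j=0}^{m-1}\zeta^{-j}[\cO_Q\otimes\omega^j].
\]
This is an eigenvector of $-\otimes\omega$ with eigenvalue $\zeta$, and $\chi(\cO,e_\zeta)=1$. The three classes $e_\zeta$ are orthogonal to $\cO_p$, $\cO_{H_i\cap H}$ and $\cO_{H_i}$. Pairing with these in turn shows that a relation among all $2\rho+5$ classes can involve only $\cO_p$ and the $e_\zeta$. Those are non-zero eigenvectors with distinct eigenvalues. This gives the second inequality.

Since $\Phi$ preserves the Euler form, it exhibits $V^+$ as a subquotient of $V$. By the claim it induces an isometry $V^+\cong V$. By Serre duality the Euler form determines the action of $-\otimes\omega$, so the isometry intertwines the two actions. On $V^+$ a primitive cube root of unity is an eigenvalue. On $V$ the bundle $\omega^4$ acts unipotently, because it comes from a line bundle on $Y$. This is a contradiction.
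\end{proof}

\end{document}
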